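# Online Caching with Named Slots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-server problem with preferences, a request either accepts any server or names the server that must serve it. On weighted stars this is *weighted all-or-one paging*. Chrobak et al. gave an $O(k)$-competitive algorithm for that problem and asked whether randomization yields a polylogarithmic ratio. We show that the randomized competitive ratio is $\Theta(\log k)$. We also obtain the ratios $O(\log^2 k)$ on ultrametrics and $O(\log^2 k\,\log n)$ on all $n$-point metrics.

## 1 Introduction

Classical paging treats cache slots as interchangeable, and the $k$-server problem does the same with servers. In many systems this is only partly true: most requests can go anywhere, but some need one particular slot or machine. An algorithm must then decide both how many resources to devote to each part of the workload and which ones. For uniform costs, this second decision is known to cost only a constant factor. We study non-uniform costs.

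**Problem Description:** In *all-or-one paging* [6] a cache has $k$ numbered slots. A *general* request asks that a page be in some slot. A *specific* request asks that it be in a given slot. A page may occupy several slots. In the weighted problem, retrieving page $p$ into a slot costs $\mathrm{wt}(p)\ge0$.

Replacing slots by servers and pages by points of a metric space gives the *$k$-server problem with preferences* [5]. The names cannot simply be added to an ordinary $k$-server algorithm. If $m$ servers are named in turn at one point, such an algorithm sees the same request repeatedly and has no reason to keep $m$ servers there.

**Previous Results:** On uniform metrics the deterministic ratio is between $2k-1$ and $2k+14$ [5], and the randomized ratio is $\Theta(\log k)$ [6]. For weighted all-or-one paging, Chrobak et al. [6] give a deterministic $O(k)$-competitive algorithm and leave the randomized ratio open. We know of no earlier $o(k)$ bound for this problem. If requests may name arbitrary sets of slots, the randomized ratio is $\Omega(k)$ even without weights [6], and Hwang [9] gives an upper bound of $O(k\log k)$ in that case.

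Much more is known when all requests are general. The randomized ratio is $\Theta(\log k)$ for weighted paging [2] and $O(\log^2k)$ on ultrametrics [4]. A recent preprint [12] extends the latter bound to all metrics, matching the worst-case lower bound of [3].

| | Metric | det./rand. | Upper bound | Lower bound |
|---|---|---|---|---|
| Previous [5, 6] | uniform | det. | $2k+14$ | $2k-1$ |
| | uniform | rand. | $O(\log k)$ | $\Omega(\log k)$ |
| | weighted star | either | $O(k)$ | $\Omega(k)$ det., $\Omega(\log k)$ rand. |
| New upper bounds | weighted star | rand. | $O(\log k)$ | $\Omega(\log k)$ |
| | ultrametric | rand. | $O(\log^2k)$ | $\Omega(\log k)$ |
| | $n$ points | rand. | $O(\log^2k\,\log n)$ | $\Omega(\log^2k)$ [3] |

*Table 1: Worst-case competitive ratios with general and specific requests.*

**Our Results:** We determine the randomized ratio of weighted all-or-one paging up to a constant factor, and prove the other two new bounds in Table 1. The first two bounds do not depend on the number of points or on the range of distances. Our algorithms are obtained through the minimax theorem, and we do not claim that they are efficient.

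Our approach resembles Mendel and Seiden's work on companion caching [11], which refines the marking algorithm of [8]. In their analysis each type of item has its own phases. The optimum is charged for what is new in a type relative to that type's previous phase. One random choice selects the type that loses room, and a second selects the item that leaves. In our setting, clusters of points are analogous to types, and server names to items.

Our phases are driven by the posterior distribution of the optimal solution. Tracking this posterior and applying minimax is the method of Kesselheim, Molinaro, Patton and Singla [10]. We summarize the posterior by a lower tail mean, known as conditional value-at-risk [13]. Its superadditivity lets one quota cover both the needs of subclusters and the needs of named servers.

The rounding in Proposition 8 adapts [1, 2]. The map $\psi$ in Section 6 and the idea of measuring depth by server counts come from [4]. Heavy and light children come from [14].

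## 2 The Problem

There are $k\ge2$ servers, numbered $1,\dots,k$, at given initial points of a finite metric space. A request $(p,*)$ requires some server at $p$. A request $(p,i)$ requires server $i$ at $p$. The cost is the total distance moved. An online algorithm $A$ is *$r$-competitive* if there is a constant $c$ such that
$$E[\mathrm{cost}_A(\sigma)]\le r\cdot\mathrm{Opt}(\sigma)+c$$
for every request sequence $\sigma$ fixed in advance.

We work on *HSTs*, which are rooted trees whose leaves are the points. The edge above a non-root node $v$ has length $w_v$. Siblings have equal lengths, and $w_u\le w_v/8$ when $u$ is a child of a non-root node $v$. We identify a node with the set of leaves below it. Two reductions lose only constant factors.

- **Ultrametrics.** Round distances up to powers of $8$. Make a node for each ball of radius $8^j$, joined by edges of length $8^j$ to the balls of radius $8^{j-1}$ inside it.
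- **Weighted paging.** Put a page in class $j$ if its weight lies in $(8^{j-1},8^j]$. For each $j$ from the lowest class to the highest, make a *spine node* $s_j$. Its children are the pages of class $j$ and, if it exists, $s_{j-1}$, all at distance $8^j$. One extra leaf below the lowest spine node represents empty slots and all pages of weight zero. We call this tree a *caterpillar*. Distinct leaves $p,q$ are at distance $\Theta(\mathrm{wt}(p)+\mathrm{wt}(q))$. Starting from an empty cache, the evicted weight is at most the retrieved weight, so the two cost measures agree up to constants.

We write $z^+=\max\{z,0\}$ and use $\Delta$ for the change in one step. For a set $H$, $|\Delta H|$ counts the elements that enter or leave. Sums involving $w_v$ range over non-root nodes, and $\mathrm{ch}(v)$ is the set of children of $v$.

**Proposition 1.** *Let $f_v,g_v\ge0$ vanish at the root. Suppose that every internal node $v$ satisfies*
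$$\sum_{u\in\mathrm{ch}(v)}f_u\le 3f_v+g_v+\sum_{u\in\mathrm{ch}(v)}g_u .$$
*Then $\sum_v w_vf_v\le2\sum_v w_vg_v$.*

*Proof.* Multiply each inequality by the common edge length of the children and add. This gives $\sum w_vf_v\le\frac38\sum w_vf_v+\frac98\sum w_vg_v$. ∎

**Proposition 2.** *Suppose that for every $T$ and every distribution on sequences of length $T$, some randomized online algorithm has expected cost at most $r\cdot E[\mathrm{Opt}]$. Then there is an $r$-competitive randomized algorithm.*

*Proof.* For fixed $T$ there are finitely many sequences and finitely many deterministic algorithms. Apply the minimax theorem to the payoff $\mathrm{cost}_A(\sigma)-r\,\mathrm{Opt}(\sigma)$. It gives a randomized algorithm with nonpositive expected payoff on every sequence of length $T$. This also covers shorter sequences, because repeating the last request does not change Opt. Extend this algorithm arbitrarily to longer sequences.

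The deterministic algorithms for all lengths form a countable product of finite sets, which is compact and metrizable. So our distributions have a weakly convergent subsequence as $T\to\infty$. The cost on a fixed $\sigma$ depends on finitely many coordinates, so the limit satisfies the bound for every $\sigma$. ∎

## 3 Lower Bounds on the Competitive Ratio

The lower bounds use only general requests and are already known.

**Theorem 1 ([8, 3]).** *The randomized ratio of weighted all-or-one paging is at least $H_k=\Omega(\log k)$. On some metrics with $k+1$ points, the randomized ratio of $k$-server with preferences is $\Omega(\log^2k)$.*

*Proof.* With general requests and unit weights, the first problem is paging, whose ratio is at least $H_k$ [8]. With general requests, the second is the $k$-server problem, which has ratio $\Omega(\log^2k)$ on some $(k+1)$-point metrics [3]. ∎

## 4 Phase Partitioning of Request Sequences

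By Proposition 2, we may assume that $\sigma$ is drawn from a known distribution on sequences of a fixed length. Fix an optimal schedule for each $\sigma$.

A *gauge* is a quantity $Z_t\in[0,R]$ determined by the positions of Opt's servers after request $t$. The online algorithm knows $Z_0$. At later times it can compute
$$x_t=E[Z_t\mid\sigma_1,\dots,\sigma_t].$$

Every gauge has its own phases, controlled by parameters $\varepsilon,\delta\in(0,1]$ and a *reference value* $\bar x$. Initially $\bar x=Z_0$. At time $t$, the current phase continues if
$$\frac1{1+\varepsilon}\le\frac{x_t+\delta}{\bar x+\delta}\le1+\varepsilon. \tag{1}$$
Otherwise a new phase begins and we set $\bar x=x_t$. Thus (1) holds after every step. Ending a phase of one gauge does not affect any other gauge.

The change in $\bar x$ measures what is new in a phase. We can charge it to Opt.

**Proposition 3.** *Every gauge satisfies*
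$$E\sum_t|\Delta\bar x|\le\frac6\varepsilon\ln\Bigl(1+\frac R\delta\Bigr)\,E\sum_t|\Delta Z|.$$

*Proof.* Define
$$D(z,x)=(z+\delta)\ln\frac{z+\delta}{x+\delta}-z+x .$$
With $a=z+\delta$ and $b=x+\delta$, the inequality $\ln\sqrt{b/a}\le\sqrt{b/a}-1$ gives $D(z,x)\ge(\sqrt a-\sqrt b)^2$.

Consider the potential $D(Z_t,\bar x)$, which starts at zero and is nonnegative. In step $t$, first update $Z$. This raises the potential by at most $\ln(1+R/\delta)\,|\Delta Z|$.

Next update $\bar x$. If a new phase begins, then
$$E[D(Z_t,\bar x)-D(Z_t,x_t)\mid\sigma_1,\dots,\sigma_t]=D(x_t,\bar x).$$
In this case $a=x_t+\delta$ and $b=\bar x+\delta$ differ by a factor exceeding $1+\varepsilon$. Therefore
$$D(x_t,\bar x)\ge|a-b|\,\frac{|\sqrt a-\sqrt b|}{\sqrt a+\sqrt b}\ge\frac\varepsilon6|x_t-\bar x|.$$
The total expected decrease of the potential is at most its total expected increase. ∎

## 5 Deterministic Marking Algorithms

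We first separate the choice of marks from the movement of servers.

**Definition 1.** A *marking* assigns an integer *quota* $K_v\ge0$ to each node, and a set $H_v$ of *marked servers* to each non-root node. It must satisfy:

1. The root has quota $k$, and $\sum_{u\in\mathrm{ch}(v)}K_u\le K_v$.
2. $|H_v|\le K_v$.
3. Siblings have disjoint sets of marked servers.

It *serves* $(p,*)$ if $K_p\ge1$. It serves $(p,i)$ if $i\in H_v$ for every non-root node $v$ containing $p$. The *cost* of a sequence of markings is
$$\sum_t\sum_v w_v\bigl(|\Delta K_v|+|\Delta H_v|\bigr).$$

The marking at time $0$ is required to serve $(p,i)$ whenever server $i$ starts at $p$.

**Proposition 4.** *Given online markings that serve the requests, a deterministic algorithm serves the requests at a cost at most eight times the cost of the markings.*

*Proof.* We use virtual servers, which may stop at internal nodes. Let $S_v$ be the set of virtual servers in the subtree of $v$. We maintain
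$$|S_v|=K_v,\qquad S_v\cap H_u\subseteq S_u\quad\text{for }u\in\mathrm{ch}(v). \tag{2}$$
Such sets can be chosen from the root downward. At time $0$ they put every server at its initial point.

In each step we update the sets from the root downward. Once $S_v$ has been updated, we treat its children as follows.

1. Remove from the children's sets every server that has left $S_v$.
2. Move each server of $S_v\cap H_u$ into $S_u$, removing it from a sibling if necessary.
3. Remove unmarked servers from sets that exceed their quotas. Then fill the sets below their quotas with servers of $S_v$ that belong to no child.

The three conditions of Definition 1 make these operations possible.

A server moved in operation 2 is either new in $S_v$ or new in $H_u$. So the first two operations make at most $|\Delta S_v|+2\sum_u|\Delta H_u|$ membership changes. The third makes at most that many, plus $\sum_u|\Delta K_u|$. Hence
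$$\sum_{u\in\mathrm{ch}(v)}|\Delta S_u|\le2|\Delta S_v|+\sum_{u\in\mathrm{ch}(v)}\bigl(|\Delta K_u|+4|\Delta H_u|\bigr).$$
The virtual servers move a distance $\sum_vw_v|\Delta S_v|$, which Proposition 1 bounds as claimed.

By (2), an acceptable virtual server is at the requested point. Move the real server with the same number there. By the triangle inequality, real servers move no farther than virtual ones. ∎

## 6 Randomized Marking Algorithms

In this section we prove the following theorem.

**Theorem 2.** *There are randomized algorithms with competitive ratio*

- *(a) $O(\log k)$ for weighted all-or-one paging;*
- *(b) $O(\log^2k)$ for $k$-server with preferences on every finite ultrametric;*
- *(c) $O(\log^2k\,\log n)$ for $k$-server with preferences on every $n$-point metric.*

### 6.1 Basic Definitions and Proof Overview

We will compute a fractional marking from the reference values, round it, and apply Proposition 4.

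**Definition 2.** A *fractional marking* consists of reals $q_v\ge0$ and, for non-root $v$, reals $y_{i,v}\in[0,1]$. It must satisfy:

1. The root has $q=k$, and $\sum_{u\in\mathrm{ch}(v)}q_u\le q_v$.
2. $\sum_i y_{i,v}\le q_v$.
3. For each $i$, at most one child $u$ of any node has $y_{i,u}>0$.

It serves $(p,*)$ if $q_p\ge1$. It serves $(p,i)$ if $y_{i,v}=1$ for every non-root $v$ containing $p$. The cost of a sequence of fractional markings is $\sum_t\sum_vw_v(|\Delta q_v|+\sum_i|\Delta y_{i,v}|)$.

The construction has an integer parameter $L\ge1$. Set
$$\varepsilon=\frac1{L+1},\qquad \eta=\frac1{(2k+1)(L+1)},\qquad\delta=\frac\eta{90k},\qquad \alpha_\ell=\frac14(1+\varepsilon)^{-2\ell}.$$
For $0\le\ell\le L+1$ we have $1/30\le\alpha_\ell\le1/4$.

From now on, unless we are summing over time, probabilities and expectations are conditioned on the requests seen so far.

**Gauges.** Let $I_{i,v}$ indicate that Opt's server $i$ is in $v$. Put $N_v=\sum_iI_{i,v}$ and $e_v=E[N_v]$. Each node has the following gauges.

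- The *count gauge* $N_v$, with both parameters equal to $1/100$. Let $a_v$ be its reference value plus $1/100$.
- The *Boolean gauges* $\mathbf 1[N_v<j]$ for $1\le j\le k$ and $\mathbf 1[I_{i,v}<1]$ for $1\le i\le k$, with parameters $\varepsilon,\delta$.

By (1), $a_v$ is within a factor $1.01$ of $e_v+0.01$. In particular,
$$a_u\le1.03\,a_v\quad\text{if $u$ is a descendant of $v$}. \tag{3}$$
Whenever $a_v$ changes, both its old and its new value are at most $101|\Delta a_v|$.

**Tail means.** For a nonnegative integer random variable $Z$, define
$$\mu_\ell(Z)=\sum_{j\ge1}\Bigl(1-\frac{\Pr[Z<j]}{\alpha_\ell}\Bigr)^+ .$$
This is the mean of $Z$ over its lowest $\alpha_\ell$ fraction of outcomes. That is,
$$\mu_\ell(Z)=\min\{E[\xi Z]:0\le\xi\le1/\alpha_\ell,\ E[\xi]=1\}.$$
To see this, write $E[\xi Z]=\sum_jE[\xi\,\mathbf 1[Z\ge j]]$. Each term is at least the corresponding term of $\mu_\ell(Z)$, with equality when $\xi$ is concentrated on the smallest values of $Z$.

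It follows that $\mu_\ell$ is monotone and superadditive in $Z$, is nonincreasing in $\ell$, and is at most $E[Z]$.

**Estimates.** For a Boolean gauge with reference value $\bar x$, let
$$x^-=\Bigl(\frac{\bar x+\delta}{1+\varepsilon}-\delta\Bigr)^+ .$$
Let $Z$ be one of the variables $N_v$ or $I_{i,v}$, and let $1\le\ell\le L+1$. Define
$$M_\ell(Z)=\Bigl(\sum_j\bigl(1-x_j^-/\alpha_\ell\bigr)^+-\ell\eta\Bigr)^+,$$
where $x_j^-$ belongs to the gauge $\mathbf 1[Z<j]$. For $I_{i,v}$ the sum has only the term $j=1$. For fixed $\ell$, this estimate changes only when a phase ends.

**Definition 3.** A *ranking* assigns to each node, online, a rank $\ell(v)\in\{1,\dots,L\}$. It also declares at most one child of each node *heavy*. All other nodes, including the root, are *light*. We require:

- **(R1)** If $u$ is light and $e_u>1/2$, then $\ell(u)>\ell(v)$ for every proper ancestor $v$ of $u$.
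- **(R2)** The rank of $u$ changes only when $a_u$ changes. Its status as heavy or light changes only when $a_u$ or $a_v$ changes, where $v$ is its parent.

Finally, define
$$\psi(z)=\lfloor z'\rfloor+\bigl(2(z'-\lfloor z'\rfloor)-1\bigr)^+,\qquad z'=\Bigl(1+\frac1{2k}\Bigr)z .$$

**Algorithm LM (local marking).** On each request:

1. Update the phases of all gauges, and update the ranking.
2. Give the root $q=k$. Going downward, give each light child $u$ of $v$ the value $q_u=M_{\ell(u)}(N_u)$. If $v$ has a heavy child $h$, set
$$q_h=\min\Bigl\{3a_h,\ q_v-\sum_{u\in\mathrm{ch}(v),\,u\ne h}q_u\Bigr\}.$$
3. Set $y_{i,v}=M_{L+1}(I_{i,v})$.
4. Round $(\psi(q_v),\psi(y_{i,v}))$ to a marking using Proposition 8, and move the servers using Proposition 4.

The same computation is made at time $0$.

The idea is that a light child uses a slightly more pessimistic tail than its ancestors, which leaves room to update its quota lazily. A heavy child receives the remainder and needs no such room. So the loss depends on the number of ranks and not on the depth of the tree.

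### 6.2 Analysis of the Competitive Ratio for Algorithm LM

#### 6.2.1 Lower Bounds on Opt

The *drift* $s_v$ of node $v$ in a step is the sum of $|\Delta\bar x|$ over its gauges. The root has drift zero. Let
$$W=\sum_t\sum_vw_vs_v .$$

**Lemma 5.** $E[W]\le O(L\log(kL))\cdot E[\mathrm{Opt}]$.

*Proof.* Let $c_v$ be the number of times Opt's servers cross the edge above $v$, so that $\mathrm{Opt}=\sum_vw_vc_v$. The count gauge of $v$ has total variation at most $c_v$. So do the gauges $\mathbf 1[N_v<j]$ taken together, and so do the gauges $\mathbf 1[I_{i,v}<1]$ taken together. Apply Proposition 3 to each gauge, multiply by $w_v$, and add. ∎

#### 6.2.2 Upper Bounds on LM

We begin with three properties of the estimates. For $1\le\ell\le L+1$,
$$M_\ell(Z)\ge\mu_\ell(Z)-\ell\eta, \tag{4}$$
$$M_\ell(Z)\le\bigl(\mu_r(Z)-r\eta\bigr)^+\quad\text{for }0\le r<\ell, \tag{5}$$
$$M_\ell(Z)\le2E[Z],\quad\text{and}\quad M_\ell(Z)=0\ \text{ unless }\Pr[Z\ge1]>\tfrac12. \tag{6}$$

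To prove them, put $x_j=\Pr[Z<j]$. By (1),
$$x_j^-\le x_j\le(1+\varepsilon)^2x_j^-+3\delta .$$
The left inequality gives (4). The right inequality gives
$$(1-x_j^-/\alpha_\ell)^+\le(1-x_j/\alpha_{\ell-1})^++90\delta .$$
Summing over at most $k$ terms adds an error of at most $\eta$, which proves (5).

The right inequality also shows that term $j$ can be positive only if $x_j<1/4+3\delta<1/2$. At most $2E[Z]$ indices satisfy $\Pr[Z\ge j]>1/2$, and each term is at most one. This proves (6).

**Proposition 6.** *The values $(\psi(q_v),\psi(y_{i,v}))$ form a fractional marking that serves the current request. At time $0$ it serves all the initial positions.*

*Proof.* Let $r(v)$ be the rank of the lowest light node on the path from the root to $v$, including $v$ itself. We show from the root downward that
$$q_v\ge\bigl(\mu_{r(v)}(N_v)-r(v)\eta\bigr)^+ . \tag{7}$$
This is clear for the root, and it follows from (4) for every other light node.

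Suppose that (7) holds at $v$, and write $r=r(v)$. If a light child $u$ has $q_u>0$, then $e_u>1/2$ by (6), so $\ell(u)>r$ by (R1). Thus (5) gives $q_u\le(\mu_r(N_u)-r\eta)^+$ for every light child. By superadditivity,
$$\sum_{u\text{ light}}q_u\le\Bigl(\sum_{u\text{ light}}\mu_r(N_u)-r\eta\Bigr)^+\le\bigl(\mu_r(N_v)-r\eta\bigr)^+\le q_v .$$
So the remainder is nonnegative, and the children's values sum to at most $q_v$.

If $h$ is the heavy child, the remainder is also at least
$$\mu_r(N_v)-r\eta-\sum_{u\text{ light}}\mu_r(N_u)\ge\mu_r(N_h)-r\eta .$$
Moreover $3a_h\ge e_h\ge\mu_r(N_h)$. Since $r(h)=r$, this proves (7) for $h$.

Now decompose $N_v$ by server names instead of by children. Since $L+1>r$, the same calculation gives
$$\sum_iy_{i,v}\le\Bigl(\sum_i\mu_r(I_{i,v})-r\eta\Bigr)^+\le\bigl(\mu_r(N_v)-r\eta\bigr)^+\le q_v .$$
By (6), $y_{i,v}>0$ requires $\Pr[I_{i,v}=1]>1/2$. This cannot hold for two siblings. Hence $(q,y)$ is a fractional marking.

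After a request $(p,*)$ we know that $N_p\ge1$, so (7) gives $q_p\ge1-L\eta$. If server $i$ is known to be at $p$, then (4) gives $y_{i,v}\ge1-(L+1)\eta$ for all non-root $v$ containing $p$. Both bounds are at least $2k/(2k+1)$.

The map $\psi$ is nondecreasing and $3$-Lipschitz, with
$$\psi(0)=0,\qquad\psi\Bigl(\frac{2k}{2k+1}\Bigr)=\psi(1)=1,\qquad\psi(k)=k .$$
It is also superadditive. To check this, remove the integer parts of the two scaled arguments, leaving $b,c\in[0,1)$. If either is at most $1/2$, monotonicity suffices. Otherwise the value at their sum is
$$1+(2b+2c-3)^+\ge(2b-1)+(2c-1).$$
Applying $\psi$ therefore preserves Definition 2 and makes the marking serve the request. ∎

**Proposition 7.** *These fractional markings have total cost $O(W)$.*

*Proof.* Since $\psi$ is $3$-Lipschitz, it suffices to bound the cost of $(q,y)$. For fixed $\ell$, the estimate $M_\ell$ is $30$-Lipschitz in each reference value. Thus $\sum_i|\Delta y_{i,v}|\le30s_v$.

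By (6) and the rule for heavy children, $0\le q_u\le3a_u$ at all times. Consider one step and a child $u$ of $v$. There are three cases.

- **$u$ stays light.** If $a_u$ is unchanged, so is its rank, and $|\Delta q_u|\le30s_u$. Otherwise both values of $a_u$ are at most $101s_u$, and $|\Delta q_u|\le303s_u$.
- **$u$ changes status.** At most two children do so. By (R2), either $a_u$ or $a_v$ changes. Using (3), both values of $a_u$ are $O(s_u+s_v)$. Hence so is $|\Delta q_u|$.
- **$u$ stays heavy.** All its siblings stay light, and
$$|\Delta q_u|\le3s_u+|\Delta q_v|+\sum_{u'\in\mathrm{ch}(v),\,u'\ne u}|\Delta q_{u'}| .$$

Together these give
$$\sum_{u\in\mathrm{ch}(v)}|\Delta q_u|\le|\Delta q_v|+O\Bigl(s_v+\sum_{u\in\mathrm{ch}(v)}s_u\Bigr).$$
Apply Proposition 1 and sum over time. ∎

**Proposition 8.** *Any online sequence of fractional markings can be rounded online to random markings that serve the same requests, with expected cost larger by at most a constant factor.*

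*Proof.* Call a step function on $[0,1)$ a *rounding* of $b\ge0$ if it has integral $b$ and takes values in $\{\lfloor b\rfloor,\lceil b\rceil\}$. Write $\|\cdot\|$ for the $L_1$ norm.

**Splitting.** Suppose that $b_1,\dots,b_m\ge0$ and $b$ change online, with $\sum_jb_j\le b$, and that we are given a rounding $F$ of $b$ at every step. We claim that we can maintain roundings $F_j$ of $b_j$ such that $\sum_jF_j\le F$ pointwise and
$$\sum_j\|\Delta F_j\|\le3\|\Delta F\|+4\sum_j|\Delta b_j|. \tag{8}$$

Add a slack term $b_0=b-\sum_{j\ge1}b_j$ and maintain $\sum_{j\ge0}F_j=F$. In a step, first change each $F_j$ monotonically into a rounding of the new $b_j$. This costs
$$\beta=\sum_{j\ge0}|\Delta b_j|\le\|\Delta F\|+2\sum_{j\ge1}|\Delta b_j| .$$
The error $G=\sum_{j\ge0}F_j-F$ now has integral zero and norm at most $\beta+\|\Delta F\|$.

Suppose that $G(\omega)>0>G(\omega')$. Since $F$ varies by at most one,
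$$\sum_{j\ge0}F_j(\omega)\ge F(\omega)+1>F(\omega')-1\ge\sum_{j\ge0}F_j(\omega').$$
So some $j$ has $F_j(\omega)=F_j(\omega')+1$. Exchange these two values on equally long intervals, on which all the functions are constant. Then $F_j$ remains a rounding, and $\|G\|$ falls by exactly the cost of the exchange.

Perform exchanges in rounds. Each round pairs the whole of the smaller of the sets $\{G>0\}$ and $\{G<0\}$ with part of the other. It lowers $\max G^+$ or $\max(-G)^+$ by one, so the process terminates. The total cost is at most $2\beta+\|\Delta F\|$, which proves (8). The initial roundings are obtained by the same procedure, starting from zero.

**The marking.** Give the root the constant function $k$. Going downward, split the rounding of each $q_v$ among its children. Separately, at each non-root node, split it among the values $y_{i,v}$.

Draw $\omega\in[0,1)$ uniformly, once. Let $K_v$ be the rounding of $q_v$ evaluated at $\omega$. Let $H_v$ contain the servers $i$ whose rounding of $y_{i,v}$ equals one at $\omega$. This is a marking, and it serves every request that the fractional marking serves.

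By (8) and Proposition 1,
$$\sum_vw_vE|\Delta K_v|\le8\sum_vw_v|\Delta q_v| .$$
By (8) again, $E|\Delta H_v|\le3E|\Delta K_v|+4\sum_i|\Delta y_{i,v}|$. ∎

Propositions 4, 6, 7 and 8 bound the expected cost of LM on each sequence by $O(W)$. With Lemma 5, we obtain:

**Lemma 9.** *Given a ranking with $L$ ranks, LM has expected cost $O(L\log(kL))\cdot E[\mathrm{Opt}]$.*

It remains to find rankings with few ranks.

**Lemma 10.** *A caterpillar has a ranking with $L=2$. Every HST has a ranking with $L=O(\log k)$.*

*Proof.* On a caterpillar, give spine nodes rank $1$ and leaves rank $2$. Declare the non-root spine nodes heavy. This ranking never changes and satisfies (R1).

On a general HST, set
$$\ell(v)=\lceil\log_{4/3}(2k/a_v)\rceil .$$
Since $0.01\le a_v\le k+0.01$, the ranks lie between $1$ and $L=\lceil\log_{4/3}(200k)\rceil$. Declare a child $u$ of $v$ heavy if $a_u\ge\max\{0.4,\ 0.7a_v\}$. Condition (R2) is immediate.

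Suppose that $v$ has two heavy children $u,u'$, and let $A=a_u+a_{u'}$. Then $A\ge0.8$ and $A\ge1.4a_v$. On the other hand, $e_u+e_{u'}\le e_v$ gives
$$A\le1.03a_v+0.02\le0.74A+0.02,$$
a contradiction.

Finally, let $u$ be a light child of $v$ with $e_u>1/2$. Then $a_u>0.4$, so $a_u<0.7a_v$. By (3), $a_u<\frac34a_{v'}$ for every proper ancestor $v'$ of $u$. Thus $\ell(u)>\ell(v')$, which is (R1). ∎

*Proof of Theorem 2.* Parts (a) and (b) follow from Lemmas 9 and 10, Proposition 2, and the reductions in Section 2.

For (c) we use the theorem of Fakcharoenphol, Rao and Talwar [7]. For every $n$-point metric there is a random ultrametric on the same points that never shortens a distance and stretches each distance by $O(\log n)$ in expectation. Sample it once and run the algorithm of (b). The true cost is at most the cost in the ultrametric. The expected cost of the optimal schedule in the ultrametric is $O(\log n)\cdot\mathrm{Opt}$. ∎

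**Corollary 11.** *The randomized competitive ratio of weighted all-or-one paging is $\Theta(\log k)$.*

## 7 Concluding Remarks

On weighted stars and ultrametrics, we have matched the bounds of [2] and [4] while allowing requests to name a server. Three questions remain open.

The first is whether the factor $\log n$ can be removed on general metrics, as [12] does for ordinary requests. The second is whether our ratios can be attained in polynomial time.

The third concerns requests that name a group of servers from a laminar family. Our proof uses the fact that a name refers to a single server. When its mark is removed from a cluster, no further choice is needed inside that cluster. Removing one server of a group also requires deciding which subcluster loses it, and our analysis does not bound the cost of that decision.
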